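\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\de}{{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{AProposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Multidimensional random walks with the same ladder process\\
and the same exit law from a convex set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract:}
We consider a random walk in $\R^d$ that is observed only when it first leaves a closed convex set $K$, and ask whether the joint law of the exit time and the exit position determines the step distribution. For a half-line this is the Chaumont--Doney conjecture, proved by Kwa\'snicki. An equivalent statement for half-spaces of any dimension was announced without proof by Ostrovski\u{\i} and Ulanovski\u{\i} in 1990.

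We show that the half-space statement is false in every dimension $d\geq2$. More generally, all walks that can leave $K$ are determined by their exit law if and only if $K$ contains no line. When $K$ is a convex cone, we describe all pairs of walks with the same exit law.

Finally, we find the sharp tail condition that restores uniqueness for half-spaces, solve the corresponding problem for L\'evy processes, and show that the finite-horizon survival probabilities of ordered insurance lines determine the law of their net losses.

\section{Introduction}

We study an inverse problem for a random walk $(S_n)$ in $\R^d$ that starts at the origin, inside a closed convex set $K$. An observer records the time and the place at which the walk first leaves $K$, and nothing else. We find the sets $K$ for which the law of this observation identifies the distribution of the steps.

Two cases are classical. If $K$ is a half-space with the origin on its boundary, the observation is the first ladder epoch together with the first ladder point, and its transform is the upward space-time Wiener--Hopf factor. It carries the same information as the restrictions of the laws of $S_1,S_2,\dots$ to the complement of $K$. If $K$ is a translate of the negative orthant, the observation is the first ruin time of $d$ insurance lines together with their positions at that time. In both cases the difficulty is to recover the steps that point into $K$, since they are never seen directly.

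In dimension one the half-line problem is solved. Following a conjecture of Vigon, Chaumont and Doney \cite{CD} conjectured that the upward factor determines every walk that can move upwards, and proved this under various additional conditions. Kwa\'snicki \cite{Kw} proved it in general. He also traced the statement back to Theorem 4 of a 1990 paper by Ostrovski\u{\i} and Ulanovski\u{\i}. There it is given without proof, for rather general sets of times $n$, and for restrictions to a half-space of {\em any} dimension. A later proof by Ulanovski\u{\i} treats only $d=1$ and has a gap. We rely on \cite{Kw} for the content of these two papers, and we read their non-degeneracy hypothesis as it is defined there: the measure charges the open half-space. We know of no proof or counterexample for $d\geq2$.

The direct problem is better understood. A walk in $\R^d$ can be factorized with respect to one coordinate while the other Fourier variables are kept as parameters; see Greenwood and Shaked \cite{GS}. Badila, Boxma and Resing \cite{BBR} use such a factorization to compute the survival function of two insurance lines with ordered claims. For an orthant with general steps no such factorization is available.

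For the inverse problem the situation is reversed: the orthant always determines the walk, and the half-space does not. Our main result, Theorem \ref{main}, says that every walk that can leave $K$ is determined by its exit law if $K$ contains no line, and that this fails as soon as $K$ contains one. No moment or regularity condition is imposed. In particular, the announced half-space theorem is false for all $d\geq2$. Two different walks can even have $n$-step laws that agree, for every $n$, everywhere outside one line.

The method is to take Fourier transforms along the lines contained in $K$. For each value of the Fourier parameter this gives a problem for {\em complex} measures, which we reduce to dimension one. Such a measure may fail to charge the outside of $K$ although the walk itself does. This is the only obstruction (Proposition \ref{alternative}), and it can occur on a whole interval of parameters.

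Section \ref{model} sets up the problem and introduces a running example. In Section \ref{functional} a functional equation relates the exit law to the $n$-step laws. Section \ref{analysis} contains the analysis with a parameter and the main result. In Section \ref{examples} we turn to three classes of models. We show that a logarithmic integral is the exact tail condition for uniqueness (Theorem \ref{tails}), we settle the half-space problem for L\'evy processes (Theorem \ref{levy}), and we treat ordered insurance lines (Theorem \ref{ordered}).

\section{Model description}\label{model}

Let $(S_n)_{n\geq0}$ be a random walk in $\R^d$ with $S_0=0$ and step law $\mu$. Let $K\neq\R^d$ be a closed convex set that contains $0$; other starting points are covered by translating $K$. Put
\[
\tau:=\inf\{n\geq1:\ S_n\notin K\},\qquad \chi_n(\de z):=\Prob(\tau=n,\ S_n\in\de z).
\]
We call $(\chi_n)_{n\geq1}$ the {\em exit law}. The restrictions of the laws of $S_1,S_2,\dots$ to $K^c$ are called the {\em traces}. We say that $\mu$ is {\em determined} by one of these data if no other probability measure on $\R^d$ produces the same data. Nothing is assumed about the competing measure.

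Finite complex measures form a commutative algebra under convolution, which we write as a product, with unit $1=\delta_0$. Thus $S_n$ has law $\mu^n$. We write $M(F)$ for the measures concentrated on a closed set $F$, and $\hat m(\theta):=\int e^{i\ip\theta z}m(\de z)$.

We need some standard convex geometry \cite[Sections 8 and 14]{Rock}. The recession cone
\[
C:=\{z:\ K+z\subset K\}
\]
is a closed convex cone contained in $K$, and $C=K$ if $K$ is a cone. The subspace $L:=C\cap(-C)$ is non-trivial exactly when $K$ contains a line. With $V:=L^\perp$ we write $z=(x,y)\in V\times L$. Then $K=K_0\times L$ and $C=C_0\times L$, where $K_0$ and $C_0$ contain no line.

Let $B$ be the interior in $V$ of the polar cone of $C_0$. It is non-empty, and
\begin{equation}\label{polar}
V\setminus C_0=\bigcup_{v\in B}\{x:\ip vx>0\},\qquad 0\leq h(v):=\sup_{x\in K_0}\ip vx<\infty\quad(v\in B).
\end{equation}
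The first relation is the bipolar theorem, and countably many of these open half-spaces already cover $V\setminus C_0$. For the second, suppose that $x_j\in K_0$ and $\ip v{x_j}\to\infty$. A limit point $u$ of $x_j/|x_j|$ is then a unit vector in $C_0$ with $\ip vu\geq0$, which is impossible for $v\in B$.

\begin{Assumption}[\textbf{Non-degeneracy}]\label{nondeg}
The step law satisfies $\mu(C)<1$.
\end{Assumption}

\begin{Remark}
This is the same as $\Prob(\tau<\infty)>0$. If $\mu(C)=1$, the walk stays in $C\subset K$ and there is nothing to observe. If $\mu(C)<1$, then by \eqref{polar} some $\ip v{S_1}$ with $v\in B$ is positive with positive probability, so $\Prob(\ip v{S_n}>h(v))>0$ for large $n$.
\end{Remark}

\paragraph{\textbf{Running example:}}
Take $d=2$ and $K=\{(x,y):x\leq0\}$. The Fej\'er density $p(y)=(1-\cos y)/(\pi y^2)$ has transform $\hat p(\eta)=(1-|\eta|)^+$. Fix $\epsilon\in[-1,1]$. With probability $\frac12$ the step has $x=1$ and $y$ has density $p$. Otherwise $x=-1$ and $y$ has density $p(y)(1+\epsilon\cos3y)$. This step law $\mu_\epsilon$ has transform
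\begin{equation}\label{running}
\hat\mu_\epsilon(\xi,\eta)=\hat p(\eta)\cos\xi+\frac\epsilon4\,e^{-i\xi}\,\hat p(|\eta|-3).
\end{equation}

\section{A functional equation}\label{functional}

Let $\gamma_n(\de z):=\Prob(\tau>n,\ S_n\in\de z)$. Splitting $\gamma_n\mu$ into its parts on $K$ and on $K^c$ gives $\gamma_n\mu=\gamma_{n+1}+\chi_{n+1}$. In terms of $G_t:=\sum_{n\geq0}t^n\gamma_n$ and $\Xi_t:=\sum_{n\geq1}t^n\chi_n$, this reads
\begin{equation}\label{kernel}
(1-t\mu)\,G_t=1-\Xi_t.
\end{equation}
The identity holds for formal power series in $t$, and also in total variation for $|t|<1$. Only its right-hand side is observed. The following lemma removes the unknown factor $G_t$.

\begin{Lemma}\label{log}
Let $F$ be a closed convex set that contains $0$. Let $A_t$ and $A'_t$ be formal power series with constant term $1$ and coefficients in $M(F)$. If $(1-t\mu)A_t=(1-t\nu)A'_t$, then $\mu^n-\nu^n\in M(nF)$ for all $n\geq1$.
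\end{Lemma}

\begin{proof}
Taking formal logarithms gives
\[
\sum_{n\geq1}\frac{t^n}n(\mu^n-\nu^n)=\log A_t-\log A'_t.
\]
The coefficient of $t^n$ on the right is a linear combination of products of $j\leq n$ elements of $M(F)$. Such a product is concentrated on $F+\dots+F=jF\subset nF$.
\end{proof}

\begin{Proposition}\label{equivalence}
Let $\mu$ and $\nu$ be step laws.
\begin{itemize}
\item[(i)] If they have the same exit law, then $\mu^n-\nu^n\in M(nK)$ for all $n\geq1$.
\item[(ii)] If $\mu^n-\nu^n\in M(C)$ for all $n\geq1$, then they have the same exit law.
\end{itemize}
In particular, if $K$ is a cone, the exit laws agree if and only if the traces agree.
\end{Proposition}

\begin{proof}
Part (i) follows from \eqref{kernel} and Lemma \ref{log} with $F=K$. For (ii), the series
\[
R_t:=(1-t\mu)(1-t\nu)^{-1}=\exp\Big(-\sum_{n\geq1}\frac{t^n}n(\mu^n-\nu^n)\Big)
\]
has coefficients in the algebra $M(C)$. Since $K+C=K$, we can write $G_tR_t=\sum_nt^n\tilde\gamma_n$ with $\tilde\gamma_0=1$ and $\tilde\gamma_n\in M(K)$. By \eqref{kernel} we have $(1-t\nu)G_tR_t=1-\Xi_t$, that is, $\tilde\gamma_n\nu=\tilde\gamma_{n+1}+\chi_{n+1}$. The two terms on the right live on $K$ and on $K^c$ respectively. By induction, $\tilde\gamma_n$ is the law at time $n$ of the $\nu$-walk killed on leaving $K$, and $(\chi_n)$ is its exit law.
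\end{proof}

\section{Wiener--Hopf analysis with a parameter}\label{analysis}

Subsection \ref{prep} contains two uniqueness lemmas for complex measures. In Subsection \ref{fibres} we describe all pairs of walks with the same traces, and in Subsection \ref{mainsub} we prove the main result.

\subsection{Preparations}\label{prep}

We use two classical theorems.

{\em Beurling's theorem} \cite[Chapter VII]{Koosis}. Let $m$ be a finite complex measure on $\R$ with $\int_1^\infty s^{-2}\log|m|((s,\infty))\,\de s=-\infty$. If $\hat m$ vanishes on an interval, then $m=0$.

{\em The Beurling--Lax theorem} \cite{Lax}. Put $\mathcal N:=L^2(-\infty,0]\subset L^2(\R)$. Let $\mathcal M\neq\{0\}$ be a closed subspace of some $L^2(-\infty,c]$, invariant under all translations to the left. Then the Fourier images satisfy $\hat{\mathcal M}=q\,\hat{\mathcal N}$ for a function $q$ with $|q|=1$ a.e.

\begin{Lemma}\label{gap}
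Let $m$ be a finite complex measure on a Euclidean space with a basis $v_1,\dots,v_r$ such that
\[
\int_1^\infty s^{-2}\log|m|(\{x:\ip{v_j}x>s\})\,\de s=-\infty,\qquad j=1,\dots,r.
\]
If $\hat m$ vanishes on a non-empty open set, then $m=0$. This applies to every $m\in M(K_0)$.
\end{Lemma}

\begin{proof}
The function $\hat m(s_1v_1+\dots+s_rv_r)$ vanishes on a product of intervals. As a function of a single $s_j$, it is the transform of a measure on $\R$ whose variation is dominated by the image of $|m|$ under $\ip{v_j}\cdot$. Beurling's theorem therefore replaces the intervals by $\R$, one at a time. For $m\in M(K_0)$, choose the basis in $B$; by \eqref{polar} the tails are then eventually zero.
\end{proof}

For real measures and $a=b=0$, the next lemma is Kwa\'snicki's theorem \cite{Kw}. We need complex measures and a moving boundary, and we give a short proof. The second identity in the proof was used by Ulanovski\u{\i}; see \cite[Section 3]{Kw}.

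\begin{Lemma}\label{onedim}
Let $\alpha\neq\beta$ be finite complex measures on $\R$, and let $a,b\geq0$. If $\alpha^n-\beta^n$ is concentrated on $(-\infty,a+nb]$ for every $n\geq1$, then $\alpha$ and $\beta$ are concentrated on $(-\infty,b]$.
\end{Lemma}

\begin{proof}
Put $E_n:=\alpha^n-\beta^n$. From $E_1\alpha^n=E_{n+1}-\beta E_n$ and $2\beta E_1=E_2-E_1^2$ we obtain
\[
2E_1^2\alpha^n=2E_1E_{n+1}-(E_2-E_1^2)E_n,\qquad n\geq0.
\]
The right-hand side is concentrated on $(-\infty,c+nb]$, where $c:=3a+2b$. With $\alpha_0:=\delta_{-b}\,\alpha$, all the measures $E_1^2\alpha_0^n$ are therefore concentrated on $(-\infty,c]$.

Let $\mathcal M$ be the closed span in $L^2(\R)$ of the convolutions $E_1^2\alpha_0^nf$, with $n\geq0$ and $f\in\mathcal N$. It lies in $L^2(-\infty,c]$, and it is invariant under left translations and under convolution with $\alpha_0$. It is non-zero because $\hat E_1^2\not\equiv0$. Hence $\hat{\mathcal M}=q\hat{\mathcal N}$, and $\hat\alpha_0\,q\hat{\mathcal N}\subset q\hat{\mathcal N}$.

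Cancelling $q$, we see that convolution with $\alpha_0$ maps $\mathcal N$ into itself. Apply this to $k1_{[-1/k,0]}$ and let $k\to\infty$. It follows that $\alpha_0$ vanishes on $(0,\infty)$. The same argument applies to $\beta$.
\end{proof}

\subsection{An alternative for each value of the parameter}\label{fibres}

For a finite measure $m$ on $V\times L$ and $\eta\in L$, define the {\em fibre}
\[
m[\eta](\de x):=\int_Le^{i\ip\eta y}\,m(\de x,\de y).
\]
This is a complex measure on $V$, and $m\mapsto m[\eta]$ preserves convolution. By uniqueness of Fourier transforms, $m$ is concentrated on $F\times L$ if and only if all its fibres are concentrated on $F$. We call
\[
\mathcal Z(\mu):=\{\eta\in L:\ \mu[\eta]\in M(C_0)\}
\]
the {\em blind set} of $\mu$.

\begin{Proposition}[\textbf{Walks with the same traces}]\label{alternative}
Two step laws $\mu$ and $\nu$ have the same traces if and only if, for every $\eta\in L$,
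\begin{equation}\label{alt}
\mu[\eta]=\nu[\eta]\qquad\text{or}\qquad\eta\in\mathcal Z(\mu)\cap\mathcal Z(\nu).
\end{equation}
In that case they also have the same exit law. If $K$ is a cone, \eqref{alt} is equivalent to equality of the exit laws.
\end{Proposition}

\begin{proof}
If \eqref{alt} holds, every fibre of $\mu^n-\nu^n$ lies in $M(C_0)$, so $\mu^n-\nu^n\in M(C)\subset M(K)$. Thus the traces agree, and by Proposition \ref{equivalence} so do the exit laws.

Conversely, let the traces agree, and fix $\eta$ with $D:=\mu[\eta]-\nu[\eta]\neq0$. Since $D\in M(K_0)$, Lemma \ref{gap} shows that $\{\xi\in V:\hat D(\xi)\neq0\}$ is dense. Fix a point $\xi$ of this set, and fix $v\in B$. Let $\alpha$ and $\beta$ be the images of $e^{i\ip\xi x}\mu[\eta](\de x)$ and $e^{i\ip\xi x}\nu[\eta](\de x)$ under $x\mapsto\ip vx$.

Their total masses differ by $\hat D(\xi)$, so $\alpha\neq\beta$. All the operations used preserve convolution, so $\alpha^n-\beta^n$ is concentrated on $(-\infty,h(v)]$ for every $n$. Lemma \ref{onedim}, with $a=h(v)$ and $b=0$, gives
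\[
\int_{\ip vx>0}e^{i\ip\xi x}\,\mu[\eta](\de x)=\alpha((0,\infty))=0.
\]
This holds for a dense set of $\xi$, so $\mu[\eta]$ vanishes on $\{\ip vx>0\}$. As $v\in B$ was arbitrary, \eqref{polar} yields $\eta\in\mathcal Z(\mu)$. In the same way $\eta\in\mathcal Z(\nu)$. The statement about cones follows from Proposition \ref{equivalence}.
\end{proof}

\begin{Remark}
The blind set consists of those $\eta$ for which the transform of $\mu|_{C^c}$ vanishes on $V\times\{\eta\}$. It is therefore closed, and under Assumption \ref{nondeg} it does not contain $0$. So the traces always determine $\hat\mu$ on a slab $V\times\{|\eta|<r\}$. Only high frequencies along $L$ can be lost.
\end{Remark}

\paragraph{\textbf{Running example:}}
By \eqref{running}, the fibre $\mu_\epsilon[\eta]$ equals $\frac12\hat p(\eta)(\delta_1+\delta_{-1})$ for $|\eta|<1$, and it is a multiple of $\delta_{-1}$ for $|\eta|\geq1$. The blind set is $\{|\eta|\geq1\}$, and $\epsilon$ enters only there. Writing $S_\tau=(1,Y_\tau)$, the first-passage formula for the simple random walk gives
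\[
\E\big[t^\tau e^{i\eta Y_\tau}\big]=\frac{1-\sqrt{1-t^2\hat p(\eta)^2}}{t\,\hat p(\eta)},\qquad|\eta|<1,\quad0<t<1.
\]
The left-hand side is zero for $|\eta|\geq1$. Hence all the walks $\mu_\epsilon$ have the same ladder process.

\subsection{The main result}\label{mainsub}

\begin{Theorem}\label{main}
Let $K\neq\R^d$ be a closed convex set that contains $0$.
\begin{itemize}
\item[(i)] Suppose that $K$ contains no line. Then every step law satisfying Assumption \ref{nondeg} is determined by its exit law, and also by its traces.
\item[(ii)] Suppose that $K$ contains a line, with unit direction $e$, and let $\kappa$ be any probability measure with $0<\kappa(C)<1$. Every weak neighbourhood of $\kappa$ contains distinct step laws $\mu_\epsilon$, $-1\leq\epsilon\leq1$, which satisfy Assumption \ref{nondeg} and all have the same exit law and the same traces. If $\kappa(\{0\})>0$, they can be chosen so that $\mu_\epsilon^n=\mu_0^n$ outside the line $\R e$, for all $n$.
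\end{itemize}
\end{Theorem}

\begin{proof}
(i) Here $L=\{0\}$ and the blind set of $\mu$ is empty. The statement about traces is thus contained in Proposition \ref{alternative}.

Let $\nu$ have the same exit law as $\mu$. By Proposition \ref{equivalence}, $\mu^n-\nu^n\in M(nK)$ for all $n$. The set
\[
O:=\{v\in B:\ \Prob(\ip v{S_1}>0)>0\}
\]
is open, and it is non-empty by \eqref{polar} and Assumption \ref{nondeg}. Fix $v\in O$, and let $\alpha$ and $\beta$ be the images of $\mu$ and $\nu$ under $\ip v\cdot$. We claim that $\alpha=\beta$.

Suppose not. Lemma \ref{onedim}, with $a=0$ and $b=h(v)$, shows that both are concentrated on $(-\infty,h(v)]$. Hence
\[
\varphi(s):=\int e^{sx}\alpha(\de x),\qquad\psi(s):=\int e^{sx}\beta(\de x)
\]
are finite for $s>0$. Integrate $e^{s\ip vz}$ against \eqref{kernel}, for both walks. For $0<t<1$ this gives
\[
(1-t\varphi(s))\,g_t(s)=(1-t\psi(s))\,\tilde g_t(s),
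\]
where $g_t(s)$ and $\tilde g_t(s)$ are the integrals of $e^{s\ip vz}$ against the two positive measures $G_t$. Both lie between $1$ and $e^{sh(v)}/(1-t)$. Since $\alpha((0,\infty))>0$, we have $\varphi(s)>1$ for all large $s$. As in Wald's identity, choose $t=1/\varphi(s)$. Then $\psi(s)=\varphi(s)$ for all large $s$, so $\alpha=\beta$, a contradiction.

The claim shows that $\hat\mu=\hat\nu$ on $O$. As $\mu-\nu\in M(K)$, Lemma \ref{gap} gives $\mu=\nu$.

(ii) We use characteristic functions that agree on an interval, a classical device \cite[Section XV.2a]{Feller}. Let $p$ be a probability density on $\R$ with $\hat p(\eta)=0$ for $|\eta|\geq b$, where $b>0$; the Fej\'er density will do. Let $P$ and $Q$ be the measures on the line $\R e\subset L$ with densities $p(y)$ and $p(y)\cos(3by)$. With $\eta=\ip\theta e$,
\[
\hat P(\theta)=\hat p(\eta),\qquad\hat Q(\theta)=\tfrac12\big(\hat p(\eta-3b)+\hat p(\eta+3b)\big).
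\]
Consequently,
\begin{equation}\label{PQ}
PQ=0,\qquad Q(\R^d)=0,\qquad|Q|\leq P,\qquad Q\neq0.
\end{equation}
Let $\kappa'\neq0$ be the restriction of $\kappa$ to a compact subset of $C$, and put
\begin{equation}\label{family}
\mu_\epsilon:=\kappa P+\epsilon\,\kappa'Q=(\kappa-\kappa')P+\kappa'(P+\epsilon Q).
\end{equation}
By \eqref{PQ} these are probability measures. Since $C$ is invariant under translations along $e$, we have $\mu_\epsilon(C)=\kappa(C)<1$. They are distinct, because $\hat\kappa'$ is real-analytic and not identically zero, while $\hat Q\neq0$ on an open set.

As $PQ=0$, all mixed terms in the binomial expansion vanish:
\[
\mu_\epsilon^n=\mu_0^n+\epsilon^n(\kappa'Q)^n.
\]
The last term is concentrated on $C$. So the traces do not depend on $\epsilon$, and by Proposition \ref{equivalence}(ii) neither does the exit law. If $\kappa(\{0\})>0$, take $\kappa'=\kappa(\{0\})\delta_0$; the last term is then concentrated on $\R e$.

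Finally, replace $p(y)$ by $\lambda p(\lambda y)$ and $b$ by $\lambda b$. As $\lambda\to\infty$, both $P$ and $P+\epsilon Q\leq2P$ tend weakly to $\delta_0$. Hence $\mu_\epsilon\to\kappa$ weakly, uniformly in $\epsilon$.
\end{proof}

\begin{Remark}
For a half-space in dimension $d\geq2$, part (ii) contradicts the statement of Ostrovski\u{\i} and Ulanovski\u{\i} described in the introduction. It does so for every choice of the set of times, since the traces agree at all times. Part (i), with $K=\{z:z_j\leq u_j\text{ for all }j\}$, shows that the ruin time and the position at ruin determine the law of the net losses of $d$ insurance lines, for any single vector $u\geq0$ of initial capitals.
\end{Remark}

\section{Examples and further results}\label{examples}

We now look at three classes of models in which $K$ contains a line, and decide when uniqueness survives.

\medskip
\noindent\textbf{Example 1 (light tails).}
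The walks of the running example have no finite mean. The next result shows how light the tails of a counterexample can be.

\begin{Theorem}\label{tails}
Suppose that $K$ contains a line, and consider step laws that satisfy Assumption \ref{nondeg}.
\begin{itemize}
\item[(i)] If $L$ has a basis $e_1,\dots,e_k$ such that
\begin{equation}\label{logint}
\int_1^\infty s^{-2}\log\Prob\big(\ip{e_j}{S_1}>s,\ S_1\notin C\big)\,\de s=-\infty,\qquad j=1,\dots,k,
\end{equation}
then $\mu$ is determined by its traces.
\item[(ii)] Let $w:[0,\infty)\to[0,\infty)$ be non-decreasing. All step laws with $\E e^{w(|S_1|)}<\infty$ are determined by their traces if and only if $\int_1^\infty w(s)s^{-2}\,\de s=\infty$.
\end{itemize}
If $K$ is a cone, the same statements hold for the exit law.
\end{Theorem}

\begin{proof}
(i) Write $S_1=(X,Y)\in V\times L$. For $\eta\in\mathcal Z(\mu)$ we have
\[
\E\big[e^{i\ip\eta Y};\ S_1\notin C\big]=\mu[\eta](V\setminus C_0)=0.
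\]
The left-hand side is the transform of a non-zero measure on $L$ to which Lemma \ref{gap} applies. Hence $\mathcal Z(\mu)$ has empty interior. If $\nu$ has the same traces as $\mu$, Proposition \ref{alternative} gives $\hat\nu=\hat\mu$ on a dense set, so $\nu=\mu$.

(ii) If the integral diverges, Markov's inequality gives \eqref{logint} for any orthonormal basis of $L$. If it converges, pick $u\notin C$. The function $w(\cdot+|u|)$ also has a convergent integral, and we let $p$ be the density that Proposition \ref{ingham} provides for it. Use \eqref{family} with $\kappa=\frac12(\delta_0+\delta_u)$ and $\kappa'=\frac12\delta_0$. Since $\mu_\epsilon\leq2\kappa P$, all these laws satisfy $\E e^{w(|S_1|)}<\infty$.

The last statement follows from Proposition \ref{equivalence}.
\end{proof}

For instance, tails of order $\exp(-s/\log s)$ guarantee that the ladder process determines the walk, and tails of order $\exp(-s/\log^2s)$ do not. Condition \eqref{logint} involves only one tail in each direction of $L$, and it puts no restriction on the component $X$.

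\medskip
\noindent\textbf{Example 2 (L\'evy processes).}
Let $Z_t=(X_t,Y_t)$ be a L\'evy process in $\R\times\R^{d-1}$, with $d\geq2$. Its traces are the restrictions of the laws of $Z_t$, $t>0$, to $\{x>0\}$. Call the real process $X$ {\em exceptional} if it is the sum of a non-increasing L\'evy process and an independent compound Poisson process, either of which may be zero.

\begin{Theorem}\label{levy}
If $X$ is not exceptional, then $Z$ is determined by its traces among all L\'evy processes in $\R^d$. If $X$ is exceptional, there are distinct L\'evy processes in $\R^d$ with the same traces, each with first coordinate distributed as $X$.
\end{Theorem}

\begin{proof}
Suppose that a different L\'evy process has the same traces as $Z$. The two characteristic exponents differ at some point $(\xi,\eta)$. So for all small $t>0$ the two laws at time $t$ have different fibres at $\eta$. Apply Proposition \ref{alternative} to these laws, with $K=\{x\leq0\}$. It shows that
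\[
m_t(\de x):=\E\big[e^{i\ip\eta{Y_t}};\ X_t\in\de x\big]
\]
is concentrated on $(-\infty,0]$ for small $t$, and hence for all $t$. We deduce that $X$ is exceptional.

Let $\Pi$ be the L\'evy measure of $Z$, and let $f$ be continuous with compact support in $(0,\infty)$. By \cite[Corollary 8.9]{Sato},
\begin{equation}\label{jumps}
\int f(x)e^{i\ip\eta y}\,\Pi(\de x,\de y)=\lim_{t\downarrow0}\frac1t\int f\,\de m_t=0.
\end{equation}
For $0\leq f\leq1$, the real part of this identity gives
\[
\int f(x)\,\de\Pi=\int f(x)(1-\cos\ip\eta y)\,\de\Pi\leq\int(1-\cos\ip\eta y)\,\de\Pi<\infty.
\]
Hence $\lambda:=\Pi(\{x>0\})$ is finite. Write $Z=Z'+Z''$, where $Z''$ is the compound Poisson process of the jumps with $x>0$, and $Z'=(X',Y')$ is independent of it.

By \eqref{jumps}, the fibre at $\eta$ of the law of $Z''_1$ is $e^{-\lambda}\delta_0$. So the fibre of the law of $Z'_1$ is $e^\lambda m_1$, which is concentrated on $(-\infty,0]$. As $X'$ has no positive jumps, $\E e^{sX'_1}$ is finite for $s>0$, and we obtain $|\E e^{sX'_1+i\ip\eta{Y'_1}}|\leq1$. On the other hand, the L\'evy--Khinchine formula \cite[Theorem 25.17]{Sato} gives
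\[
\log\big|\E e^{sX'_1+i\ip\eta{Y'_1}}\big|=\log\E e^{sX'_1}-\tfrac12\ip\eta{\Sigma\eta}-\int_{x\leq0}e^{sx}(1-\cos\ip\eta y)\,\de\Pi,
\]
where $\Sigma$ is the Gaussian covariance matrix of $Y$. The last two terms are bounded in $s>0$. Thus $\E e^{sX'_t}=(\E e^{sX'_1})^t$ is bounded in $s>0$, which forces $X'_t\leq0$ a.s., for every $t$. So $X'$ is non-increasing and $X$ is exceptional.

Conversely, let $X$ be exceptional. Write it as a non-increasing process, with law $\sigma_t$ at time $t$, plus an independent compound Poisson process with a finite L\'evy measure $\rho$ on $(0,\infty)$. Regard $\sigma_t$ and $\rho$ as measures on the $x$-axis. Take $P$ and $Q$ as in \eqref{PQ}, on a line in $\{x=0\}$, and put $A:=(\rho+1)P$, with total mass $c$.

For $|\epsilon|\leq1$, the measure $A+\epsilon Q$ is positive and has mass $c$. Therefore $e^{-ct}\sigma_t\exp(t(A+\epsilon Q))$ is the law at time $t$ of a L\'evy process whose first coordinate is distributed as $X$. These processes have distinct L\'evy measures. Since $AQ=0$,
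\[
\exp(t(A+\epsilon Q))=\exp(tA)+\exp(t\epsilon Q)-1.
\]
The part of the law that depends on $\epsilon$ is thus $e^{-ct}\sigma_t(\exp(t\epsilon Q)-1)$, and it is concentrated on $\{x\leq0\}$.
\end{proof}

In particular, uniqueness holds without any tail condition if $X$ has unbounded variation, or infinitely many upward jumps in finite time.

\medskip
\noindent\textbf{Example 3 (ordered insurance lines).}
Let the coordinates of $S_n$ be the accumulated net losses of $d\geq2$ insurance lines, and let $\pi_n$ be the law of the coordinatewise maximum of $S_0,\dots,S_n$. The distribution function of $\pi_n$ at $u$ is the probability that all lines survive $n$ claims, starting with capitals $u$. We use two observations made for $d=2$ in \cite{BBR}: the laws $\pi_n$ obey a vector Lindley recursion, and an ordering of the claims removes one of its boundary terms.

\begin{Theorem}\label{ordered}
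Suppose that $S_1^{(j)}\geq S_1^{(d)}$ a.s. for all $j$, and that $\Prob(S_1^{(d)}>0)>0$. Then the laws $\pi_n$, $n\geq1$, determine $\mu$ among all step laws, ordered or not.
\end{Theorem}

\begin{proof}
Take $K=\{z:z_d\leq0\}$, and let $\nu$ be any step law that produces the laws $\pi_n$. Conditioning on the first step shows that $\pi_{n+1}$ is the image of $\pi_n\nu$ under the coordinatewise positive part $z\mapsto z\vee0$.

By the ordering, $\pi_{n+1}$ gives no mass to the points of $K^c$ outside the open positive orthant. The map $z\mapsto z\vee0$ sends this set of points into itself, so $\pi_n\nu$ gives it no mass either. On the open orthant the two measures coincide. Hence $\pi_{n+1}-\pi_n\nu\in M(K)$, and the series
\[
A^\nu_t:=(1-t\nu)\sum_{n\geq0}t^n\pi_n=1+\sum_{n\geq0}t^{n+1}(\pi_{n+1}-\pi_n\nu)
\]
has coefficients in $M(K)$. The same is true of $A_t^\mu$, and $(1-t\mu)A^\nu_t=(1-t\nu)A^\mu_t$.

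By Lemma \ref{log}, $\mu$ and $\nu$ have the same traces. On the event $\{S_1\notin K\}$ all coordinates of $S_1$ are positive. So \eqref{logint} holds for the negatives of the first $d-1$ coordinate vectors, and Theorem \ref{tails}(i) gives $\nu=\mu$.
\end{proof}

\section*{Conclusions}

The Chaumont--Doney conjecture extends to higher dimensions for convex sets without lines, and for no other convex sets. For a half-space, the ladder process determines the characteristic function of the step at all frequencies outside the blind set. The blind set has empty interior under a sharp logarithmic tail condition. For L\'evy processes, uniqueness can fail only if the relevant coordinate is compound Poisson up to a non-increasing part.

Two questions are not answered here. We do not know whether the ordering can be dropped in Theorem \ref{ordered} when every coordinate can increase. Nor do we know whether the traces outside a closed cone that contains no line, but is not convex, determine every walk that can leave it.

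\appendix
\section{}

The following construction goes back to Ingham \cite{Ingham}.

\begin{AProposition}[Densities with bounded spectrum]\label{ingham}
Let $w:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\int_1^\infty w(s)s^{-2}\,\de s<\infty$. Then there are $b>0$ and a probability density $p$ on $\R$ such that $\hat p(\eta)=0$ for $|\eta|\geq b$ and $\int e^{w(|y|)}p(y)\,\de y<\infty$.
\end{AProposition}

\begin{proof}
Put $W(s):=w(s)+\log(1+s)$ and $r_j:=\inf\{s\geq1:W(s)\geq j\}$ for $j\geq1$. At most $W(s)$ of the numbers $r_j$ are smaller than $s$, so
\[
\sum_j\frac1{r_j}=\sum_j\int_{r_j}^\infty\frac{\de s}{s^2}\leq\int_1^\infty\frac{W(s)}{s^2}\,\de s<\infty.
\]
Let $a_j:=3/r_j$ and $b:=2\sum_ja_j$. The real function
\[
g(y):=\prod_{j\geq1}\frac{\sin(a_jy)}{a_jy}
\]
is the characteristic function of a sum of independent uniform variables, with values in $[-b/2,b/2]$. If $|y|\geq1$ and $j\leq W(|y|)$, then $r_j\leq|y|$, and the $j$th factor has modulus at most $1/3$. Hence
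\[
|g(y)|\leq3e^{-W(|y|)}=\frac{3e^{-w(|y|)}}{1+|y|},\qquad|y|\geq1.
\]
So $p:=g^2/\int g^2$ is a probability density with the required moment. The function $g^2$ is the integrable characteristic function of a symmetric variable with values in $[-b,b]$. By Fourier inversion, $\hat p$ is proportional to the continuous density of that variable, and it therefore vanishes for $|\eta|\geq b$.
\end{proof}

\end{document}
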